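\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\title{Optimal Brownian stopping when no barrier is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

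\begin{document}
\maketitle

\begin{abstract}
Among the stopping times that carry Brownian motion from a law $\mu$ to a law $\nu$, we consider those that minimize or maximize $\E|B_0-B_\tau|^\alpha$, $0<\alpha\ne2$. We prove that in the plane, $\alpha=1$ is the only exponent for which a regular source guarantees a minimizer that is the hitting time of a barrier. For every other exponent and \emph{every} compactly supported source, however smooth, there is a target for which the optimal transport plan is unique and is not induced by any barrier. The same holds in all dimensions $d\ge2$ for minimization with $\alpha>2$ and for maximization with $1<\alpha<2$. These results follow from a second order criterion valid for general costs. The proof constructs, by a Nash iteration, a dual optimizer with a nonpolar set on which stopping and continuing are both optimal for all starting points at once.
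\end{abstract}

\tableofcontents

\section{Introduction}

Fix $d\ge2$ and two compactly supported probability measures $\mu,\nu$ on $\R^d$. Let $(B_t)_t$ be Brownian motion with $B_0\sim\mu$, and write $\cT(\mu,\nu)$ for the set of possibly randomized stopping times $\tau$ with $B_\tau\sim\nu$ and $\E\tau<\infty$. The optimal Skorokhod embedding problem for a cost $c$ is
\begin{equation}\label{opt}
\text{Minimize / Maximize}\quad \E\,[c(B_0,B_\tau)]\quad\text{over}\quad\tau\in\cT(\mu,\nu).
\end{equation}
The law of $(B_0,B_\tau)$ is the \emph{plan} of $\tau$. The role of Monge's transport maps is played here by the \emph{barrier hitting times}
\[
\tau=\inf\{t>0:\ (B_0,B_t)\in R\},\qquad R\subset\R^d\times\R^d\ \text{Borel}.
\]
The basic question is whether, as in the theorems of Brenier and Gangbo--McCann, a regular source forces the optimizer to be unique and of this form.

On the line, the subject goes back to Skorokhod, Root and Rost; see the survey \cite{Ob}. The cost $|x-y|$ was treated by Hobson--Neuberger \cite{HN}, Hobson--Klimmek \cite{HK} and Beiglb\"ock--Juillet \cite{BJ}. Beiglb\"ock--Cox--Huesmann \cite{BCH} explained the appearance of barriers by a general monotonicity principle.

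In higher dimensions there are two main positive results. Ghoussoub--Kim--Lim \cite{GKL} obtained a unique optimizer, given by a barrier, for all the costs $|x-y|^\alpha$, $0<\alpha\ne2$, when $d\ge3$ and both marginals are radially symmetric, under mild further assumptions. (For $\alpha=2$ all embeddings have the same cost.) Ghoussoub--Kim--Palmer \cite{GKP} needed no symmetry, but assumed the \emph{stochastic twist condition}: $\E^y[\nabla_xc(x,B_\tau)]=\nabla_xc(x,y)$ implies $\tau=0$. This covers $\alpha=1$; see also \cite{GKP2}. The other powers, with general marginals, are listed as open in \cite{GKL}. Our first result shows that no assumption on the source can lead to a positive answer for all of them.

\begin{theorem}\label{main}
Let $c(x,y)=|x-y|^\alpha$, $\alpha>0$, and consider one of the following problems:
\begin{enumerate}
\item[(a)] minimization, with $d=2$ and $\alpha\notin\{1,2\}$;
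\item[(b)] minimization, with $d\ge2$ and $\alpha>2$;
\item[(c)] maximization, with $d\ge2$ and $1<\alpha<2$.
\end{enumerate}
For every compactly supported probability measure $\mu$ there is a compactly supported $\nu$, with $\supp\mu\cap\supp\nu=\emptyset$ and $\cT(\mu,\nu)\neq\emptyset$, such that:
\begin{enumerate}
\item[(i)] optimal stopping times exist, and they all have the same plan;
\item[(ii)] none of them is a barrier hitting time;
\item[(iii)] they include a randomized stopping time and uncountably many non-randomized ones.
\end{enumerate}
\end{theorem}

For instance, $\mu$ may have a smooth radial density, so the symmetry of the target cannot be dropped from the theorem of \cite{GKL}. On the other hand, for $\alpha=1$ and marginals as in the next statement, the minimizer is unique and is a barrier hitting time by \cite[Theorem 7.1]{GKP}. This determines the good exponents for the planar minimization problem.

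\begin{corollary}
Let $d=2$ and $0<\alpha\ne2$. Let $\mu$ have a bounded, compactly supported density, with $\mu(\partial\supp\mu)=0$. Let $\nu$ range over the compactly supported laws with $\supp\mu\cap\supp\nu=\emptyset$ and $\cT(\mu,\nu)\ne\emptyset$. The following are equivalent:
\begin{enumerate}
\item[1)] for every $\nu$, the minimizer of $\E|B_0-B_\tau|^\alpha$ is unique;
\item[2)] for every $\nu$, some minimizer is a barrier hitting time;
\item[3)] $\alpha=1$.
\end{enumerate}
\end{corollary}

From now on we minimize, and $c$ is any continuous cost that is smooth off the diagonal. A \emph{domain} is a bounded connected open set with smooth boundary. The criterion behind Theorem \ref{main} involves the gain function of \cite{GKL}, evaluated at the exit time $\tau_D$ from a domain $D$:
\[
\cG_D(x,y)=\E^y[c(x,B_{\tau_D})]-c(x,y).
\]

\begin{theorem}\label{general}
Suppose that for some domain $D$ and some distinct $x_0,y_0\in D$,
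\begin{equation}\label{H}
\nabla_x\cG_D=0,\qquad \nabla_x^2\cG_D>0,\qquad\det\nabla_x\nabla_y\cG_D\ne0,\qquad\nabla_x\Delta_yc\ne0\qquad\text{at }(x_0,y_0).
\end{equation}
Then there is a ball around $x_0$ such that the conclusion of Theorem \ref{main} holds, for the minimization of $\E[c(B_0,B_\tau)]$, for every $\mu$ supported in this ball.
\end{theorem}

The twist condition forbids critical points of $x\mapsto\cG_D(x,y)$. Theorem \ref{general} is a partial converse of the theorem of \cite{GKP}: a single nondegenerate local minimum rules out its conclusion.

The difficulty is that \eqref{H} concerns one point $y_0$, which Brownian motion never visits, and one point $x_0$, which a regular source does not charge. We need a set $E$ of positive capacity on which stopping and continuing are both optimal for an open set of starting points. These conditions depend on both $x$ and $y$, while the dual potential at our disposal depends on $y$ alone. We meet them by making the potential out of infinitely many tiny obstacles. Their free boundaries move with $x$, and together they imitate any sufficiently small source term. The obstacles accumulate at $E$, but so thinly that a path can visit $E$ and leave again.

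Several ingredients have well-known ancestors. That many small obstacles act like a semilinear term is due to Carbone--Colombini \cite{CC}, Dal Maso--Longo \cite{DL} and Cioranescu--Murat \cite{CM}. We need this together with derivatives in a parameter, and prove it by a free boundary stability argument related to \cite{Sc,SS}. The iteration follows the pattern of Nash \cite{Na}, and is close in spirit to the correction scheme of Bourgain--Wolff \cite{BW}.

\begin{remark}
Our targets have a singular part. We make no claim about absolutely continuous targets, or about the cases not listed in Theorem \ref{main}.
\end{remark}

In Section \ref{S2} we derive the conclusion of Theorem \ref{general} from the existence of a \emph{flat germ}, which is a condition on finitely many derivatives. In Section \ref{S3} we construct flat germs and check \eqref{H} for the power costs. These two sections share only Definition \ref{germ} and the notation before it. The appendix analyses a single small obstacle.

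\section{Structure of optimal stopping times near a flat germ}\label{S2}

Write $y=(y',y_d)$ and $H=\{y_d=0\}$, with surface measure $dy'$. Let $\Gamma$ be the fundamental solution of $-\Delta$, let $Y=\overline{B(0,1/4)}$, and let $N=100$. Unlabelled derivatives act on $y$. In this section $D$ is a domain containing $\overline{B(0,1/2)}$, and $x_0\in D\setminus\overline{B(0,1/2)}$. We write $G$ for the Green function and the Green operator of $-\Delta$ in $D$, and $W^0=-\cG_D$. Functions on $Y$ are extended by zero before $G$ is applied. The constant $\kappa_0>0$ depends only on $d$ and is fixed in Section \ref{S23}.

\begin{definition}\label{germ}
Let $m,\phi_2,\dots,\phi_N$ be smooth functions on $Y$ with
\[
m>0,\qquad \max m\cdot\sup G\one_Y\le\kappa_0,\qquad|\phi_k|\le C\phi_2\quad(2\le k\le N),
\]
such that near $0$ the function $m$ equals a constant $m_*$ and $\phi_2=0$. For $x$ near $x_0$ let $V(x,\cdot)\in C(Y)$ be the small solution, given by the implicit function theorem, of
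\begin{equation}\label{Veq}
V=W^0(x,\cdot)-W^0(x_0,\cdot)+G\Big[-mV+\sum_{k=2}^N\phi_kV^k\Big].
\end{equation}
Set
\[
\cD V=\big(4\partial_d^2V-(\Delta-m_*)V,\ \partial_1\partial_dV,\ \dots,\ \partial_{d-1}\partial_dV,\ \partial_dV\big)\in\R^{d+1}.
\]
These data form a \emph{flat germ} if
\begin{enumerate}
\item[(G1)] $V(x,y)=O\big((|x-x_0|+|y|)^N\big)$ for $y\in H$;
\item[(G2)] $x\mapsto\cD V(x,0)$ is an immersion at $x_0$, with definite second fundamental form.
\end{enumerate}
\end{definition}

\begin{proposition}\label{local}
If a flat germ exists, then the conclusion of Theorem \ref{general} holds.
\end{proposition}

\subsection{Small obstacles and their limits}

The starting point $x$ will range over a small closed ellipsoid $X$ centred at $x_0$. When taking derivatives in $x$, we identify $X$ affinely with the unit ball. Fix an integer $s$. A \emph{field} is a continuous map $Y\to C^s(X)$. For $\lambda\ge1$ put
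\[
\|W\|_{\lambda}=\max_{|\gamma|\le s}\ \lambda^{-|\gamma|}\sup|\partial_x^\gamma W|,
\]
and let $[W]_\lambda$ be the same maximum over $\gamma\ne0$. A second subscript restricts the range of $y$. The chain rule gives a constant $C_s$ with the following property. If $F$ is defined on a convex set, $|F^{(i)}|\le\kappa\eta^{1-i}$ for $1\le i\le s+1$, and $[w]_\lambda,[w']_\lambda\le3\eta$, then
\begin{equation}\label{comp}
\|F(w)-F(w')\|_\lambda\le C_s\kappa\,\|w-w'\|_\lambda .
\end{equation}

An \emph{element} assigns to a field a measure on $Y$ depending on $x$. A \emph{medium} $\cN$ is a sum of elements, and its equation is
\begin{equation}\label{eq}
W=W^0+G\,\cN(W).
\end{equation}
We use two kinds of elements.

A \emph{soft element} has the form $\cN(W)=\Phi(y,W(x,y))\,\fm(dy)$. Here $\fm$ is the restriction of $dy$ or of $dy'$ to a Borel set, and $\Phi(y,w)$ is continuous together with its derivatives in $w$. The element is \emph{regular at $W$, with parameters $(\lambda,\eta,\kappa)$}, if $[W]_\lambda\le\eta$ on $\supp\fm$ and
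\[
\Phi>0,\qquad\partial_w\Phi<0,\qquad\partial_w^2\Phi\ge0,\qquad|\partial_w^i\Phi|\le\kappa\eta^{1-i}\quad(1\le i\le s+1)
\]
for $y\in\supp\fm$ and $w$ within $3\eta$ of $W(X,y)$. We call $\fk=\kappa\fm$ its \emph{slope measure}. Let $\lambda'\ge\lambda$, and let $W',W''$ be within $\eta$ of $W$ in the norm $\|\cdot\|_{\lambda',\supp\fk}$. Then \eqref{comp} gives
\begin{equation}\label{lip}
\big\|G[\cN(W')-\cN(W'')](\cdot,y)\big\|_{\lambda'}\le C_s\,G\fk(y)\,\|W'-W''\|_{\lambda',\supp\fk}.
\end{equation}

The second kind of element, a \emph{hole}, comes from a true obstacle. Let $\Phi$ be smooth near a compact interval $I$, with $\Phi>0$ and $\Phi'<0<\Phi''$. The lines $u\mapsto w+u\Phi(w)$ envelop an increasing, strictly concave function near the interval $-1/\Phi'(I)$. Extend it to a smooth concave function $\Psi$ on $\R$ that is constant for large $u$. Thus
\begin{equation}\label{leg}
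\Psi'(u)=\Phi(w),\qquad\Psi(u)-u\Psi'(u)=w\qquad\text{at }u=-1/\Phi'(w).
\end{equation}
Take a ball $S=B(b,\varrho)\subset Y$, the \emph{cell}, and a weight $0<p\le(3\varrho)^{d-1}$. Let $G_S$ be the Green function of $S$, and $\varsigma_S$ the uniform probability on $\partial S$. Fix $C_0$ with $2dC_0>\sup|\Delta W^0|$. The \emph{core} $A_S$, and the obstacle $\psi$ on it, are defined by
\[
u(y)=p\,G_S(y,b),\qquad A_S=\Big\{u\ge\frac1{2\max_I|\Phi'|}\Big\},\qquad\psi(y)=\Psi(u(y))-C_0|y-b|^2 .
\]

\begin{lemma}\label{hole}
Let $x\in X$ and $w\in C(\partial S;I)$, with mean $\bar w$. Let $h$ equal $w$ on $\partial S$, with $h-W^0(x,\cdot)$ harmonic in $S$. For small $\varrho$ there are a compact set $K\subset A_S$, with $C^2$ boundary and with $b$ in its interior, and a measure $\rho$ with bounded positive density on $K$, both continuous in $(x,w)$, such that:
\begin{enumerate}
\item[(a)] $h+G_S\rho\ge\psi$ on $A_S$, with equality exactly on $K$;
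\item[(b)] $\Psi(u)-u\Psi'(u)=\bar w+o(1)$ on $\partial K$;
\item[(c)] the balayage of $\rho$ onto $\partial S$ is $p\,(\Phi(\bar w)+\mathcal E(x,w))\,\varsigma_S$, where the $C(\partial S)$-valued map $\mathcal E$ is $o(1)$ in $C^{s+1}$.
\end{enumerate}
Here $\varrho\to0$, uniformly in $b,p,x,w$ and over compact families of $(\Phi,I)$.
\end{lemma}

The proof is in the appendix. The hole is the element that sends $W$ to the balayage in (c), computed for $w=W(x,\cdot)|_{\partial S}$.

\begin{lemma}\label{replace}
Consider finitely many soft elements, regular at $W$, whose measures are mutually singular and carried by an open set $U\subset Y$. Assume that those living on $H$ have disjoint compact supports in $U$. For every $\eps>0$ they can be replaced by finitely many arbitrarily small holes, with disjoint closed cells in $U$, so that:
\begin{enumerate}
\item[(a)] $G\cN(W)$ changes by at most $\eps$ in the norm $\|\cdot\|_1$;
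\item[(b)] each hole satisfies \eqref{lip}, with the parameters of the element it replaces and with slope measure $\fk_S=2\kappa p\,\varsigma_S$;
\item[(c)] $\sum_SG\fk_S$ is at most $\eps$ plus twice the potential of the old slope measures;
\item[(d)] Brownian motion started at $y\notin S$ hits $A_S$ before $\tau_D$ with probability at most $2G\fk_S(y)$.
\end{enumerate}
The holes replacing an element on $H$ lie within $\eps$ of its support, and their weights add up to the mass of $\fm$.
\end{lemma}

\begin{proof}
After discarding a set of small volume, we may assume that all the elements have disjoint compact supports in $U$. Use the grid of cubes of side $3\varrho$ centred at the points of $3\varrho\Z^d$. In each cube of positive $\fm$-measure put a concentric cell, with this measure as its weight. Pick a point $y$ of $\supp\fm$ in the cube, let $I$ be the closed $2\eta$-neighbourhood of $W(X,y)$, and use the function $\Phi(y,w)+\eps'w^2$, where $\eps'>0$ is small and fixed.

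As $\varrho\to0$, the measures $\sum p\,\varsigma_S$ converge weakly to $\fm$, and they give mass $O(R^{d-1})$ to balls of radius $R$. Hence their potentials, weighted by continuous densities, converge uniformly. Together with Lemma \ref{hole}(c) and \eqref{comp}, this gives (a), (b) and (c). Finally, $4\kappa p\,G(\cdot,b)\ge4\kappa u\ge1$ on $A_S$, and $G(\cdot,b)=G\varsigma_S$ outside $S$. This gives (d).
\end{proof}

\subsection{Two approximation lemmas}

A hole can only apply a convex function to the field that it sees. The first lemma shows that this is enough. Its Fourier decomposition into ridge functions is the usual one \cite{Ba}; the last coordinate of $\Xi$ supplies the missing concavity.

\begin{lemma}\label{ridge}
There are $c_d,C_d>0$, depending only on $d$, with the following property. Let $s\ge d+3$ and $\lambda'\ge\lambda\ge1$, and let $\Xi:X\to\R^{d+1}$ satisfy
\begin{equation}\label{Xi}
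\big|\partial^\gamma_x\big(\Xi-(x,|x|^2)\big)\big|\le c_d\,\lambda^{(|\gamma|-d-3)_+},\qquad|\gamma|\le s.
\end{equation}
Let $\|q\|_\lambda\le M$. Then there are at most $C\lambda'^d$ unit vectors $k_j\in\R^{d+1}$, smooth functions $\Phi_j$ on $[-3,3]$ with $\Phi_j>0$ and $\Phi_j'<0\le\Phi_j''$, and a constant $q_0$, such that
\[
\Big\|q+q_0-\sum_j\Phi_j(k_j\cdot\Xi)\Big\|_{\lambda'}\le CM\lambda'^{C_d}(\lambda/\lambda')^s,
\]
$|q_0|\le CM\lambda'^{C_d}$, and $|\Phi_j^{(i)}|\le CM\lambda'^{C_d+i}$ for $0\le i\le s+1$. Here $C=C(d,s)$. The $k_j$ can be taken to include $(k,0)/|k|$ for all $k\in\Z^d$ with $0<|k|\le\lambda'$.
\end{lemma}

\begin{proof}
The first $d$ components $\xi$ of $\Xi$ are coordinates on $X$. Write $\Xi_{d+1}=|\xi|^2+e$. Using an extension operator and a cutoff, regard $q$ and $e$ as $2\pi$-periodic functions of $\xi$. Their $C^s$ norms are at most $CM\lambda^s$ and $C\lambda^s$. Put $|g|_*=\sum_k|k|^2|\hat g(k)|$. Since $e$ is small in $C^{d+3}$, we have $|e|_*\le1$ if $c_d$ is small. Let $\bar q,\bar e$ be smooth truncations of $q,e$ to frequencies $|k|\le\lambda'$. The truncation errors in $\|\cdot\|_{\lambda'}$ are at most $CM(\lambda/\lambda')^s$ and $C(\lambda/\lambda')^s$.

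For a real trigonometric polynomial $g$, the function $g+\frac12|g|_*|\xi|^2$ is a sum of convex functions of one linear form each. Indeed, each $\mathrm{Re}(\hat g(k)e^{ik\cdot\xi})+\frac12|\hat g(k)|(k\cdot\xi)^2$ is convex, and what remains is a nonnegative quadratic form. With $a=|\bar q|_*\le CM\lambda'^{d+2}$, we have
\[
q=\big(\bar q+\tfrac a2|\xi|^2\big)+a\big(\bar e+\tfrac12|\xi|^2\big)-a\,\Xi_{d+1}+(q-\bar q)+a(e-\bar e).
\]
The last two terms form the error. Subtract a linear function from each convex summand to make it strictly decreasing. The sum of these corrections is linear in $\Xi$, so further decreasing linear summands compensate for it. Finally, add constants to make all the summands positive.
\end{proof}

The second lemma is a finite dimensional form of the approximation property of the half-Laplacian \cite{DSV}.

\begin{lemma}\label{moment}
Let $N_1\ge1$. For each monomial $y'^\beta$ there is $\omega_\beta\in C_c^\infty(H\cap\{1<|y|<2\})$ that is orthogonal to all polynomials of degree less than $N_1$ and satisfies
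\[
\Gamma*(\omega_\beta\,dy')=y'^\beta+O(|y'|^{N_1})\qquad\text{on $H$, near $0$}.
\]
\end{lemma}

\begin{proof}
It suffices to show that the monomials and the tangential derivatives of $\Gamma$ are linearly independent on this shell. For $d=2$ the latter are multiples of $\log|y'|$ and of the negative powers of $y'$, so the claim is clear. For $d\ge3$, analyticity and homogeneity reduce it to the case where $P(\partial_{y'})|y'|^{2-d}$ vanishes on $H\setminus\{0\}$. Its Fourier transform, a multiple of $P(i\xi)/|\xi|$, is then a polynomial. This forces $P=0$.
\end{proof}

\subsection{The iteration}\label{S23}

\begin{proposition}\label{iter}
Given a flat germ, there are an ellipsoid $X$, a compact set $E\subset H\cap Y$, and a medium made of countably many holes, with disjoint closed cells that avoid $E$, such that:
\begin{enumerate}
\item[(a)] equation \eqref{eq} has a continuous solution $W$ with $W(x,y)=W(x_0,y)$ on $X\times E$;
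\item[(b)] the total slope measure satisfies $\sup G\fk\le5\kappa_0$;
\item[(c)] $E$ carries a probability measure with continuous potential.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the scales
\[
r_{n+1}=r_n^{1+\vartheta},\qquad\lambda_n=r_n^{-\vartheta}=r_n/r_{n+1}.
\]
At stage $n$ we write $r,r',\lambda,\lambda'$ for $r_n,r_{n+1},\lambda_n,\lambda_{n+1}$. The notation $a\lesssim b$ means $a\le C\lambda^{C_d}b$. The exponent $C_d$, which we enlarge finitely many times, depends only on $d$. The factor $C$ may depend on the germ, on $\vartheta$ and on $s$, but not on $n$ or $r_0$. We choose, in this order,
\[
\vartheta=\min\Big\{\frac1{4d},\frac1{2(C_d+32)}\Big\},\qquad s\ge\frac3{\vartheta^2},\qquad\kappa_0<\frac1{10}\min\{C_s^{-1},3^{-d}\}.
\]
Then $r_0$ is taken small. The symbol $o(\cdot)$ refers to $r_0\to0$, uniformly in $n$. Note that $(\lambda/\lambda')^s\le r^3$, and that $a\lesssim r^{31}$ implies $a=o(r'^{30})$.

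We construct finite $10r_n$-separated sets $Z_n\subset H$, and put $O_n=\bigcup_{z\in Z_n}\overline{B(z,3r_n)}$. Let $w_0=W^0(x_0,\cdot)+Gm$. The medium $\cN_n$ will consist of finitely many holes outside $O_n$ and of the affine soft element
\begin{equation}\label{back}
m_*\,(1-W+w_0)\,\one_{O_n}\,dy .
\end{equation}
It will have a solution $W_n$, and we set $V_n=W_n-W_n(x_0,\cdot)$. The inductive hypotheses are:
\begin{enumerate}
\item[(I1)] $\|V_n\|_{\lambda_n,H\cap O_n}\le r_n^{30}$;
\item[(I2)] $\|W_n-W_{n-1}\|_{\lambda_n}\le r_{n-1}^{19}$ if $n\ge1$;
\item[(I3)] on the boundary of each cell, $W_n$ is within $\eta-r_n^{30}$, in $\|\cdot\|_{\lambda_n}$, of the field at which that hole was created, where $\eta$ is the parameter of the hole.
\end{enumerate}

\medskip\noindent\emph{Step 0: the first medium.}
By (G2), linear changes of the variable $x-x_0$ and of $\R^{d+1}$ put $\cD V(x,0)$ in the form $(x+O(|x|^2),\,|x|^2+O(|x|^3))$. In this variable let $X$ be the ball of radius $r_0^{1/3}$, and rescale it to the unit ball. Take $Z_0=\{0\}$. We obtain a matrix $\Lambda$ with $|\Lambda|\le Cr_0^{-2/3}$ such that
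\[
\Lambda\cD V=(x,|x|^2)+O(r_0^{1/3})\quad\text{in }C^s(X),\text{ for }y\in O_0 .
\]
By (G1), $\|V\|_{1,H\cap O_0}\le Cr_0^{N/3}=o(r_0^{30})$.

The field $w_0+V$ solves \eqref{eq} for the soft element on $Y$ given by
\[
\Phi(y,w)=m(1-w+w_0)+\sum_k\phi_k\,(w-w_0)^k .
\]
This element is regular with parameters $(1,r_0^{1/4},2\max m)$. Replace its part outside $O_0$ by holes, using Lemma \ref{replace}. By \eqref{lip} and the choice of $\kappa_0$, the right side of \eqref{eq} is a $\frac12$-contraction near $w_0+V$. So we get a solution $W_0$ as close to $w_0+V$ as we wish, and (I1) and (I3) hold.

\medskip\noindent\emph{Step 1: derivatives of $V_n$.}
Suppose that stage $n$ has been reached. Inside $O_n$,
\[
(\Delta-m_*)V_n=\Delta W^0-\Delta W^0(x_0,\cdot),
\]
and $V_n-V_{n-1}$ solves the homogeneous equation. Apply interior estimates to (I2) and sum over the stages. On the balls $B(z,2r)$, $z\in Z_n$, this gives
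\begin{equation}\label{C12}
\|\partial^\beta V_n\|_\lambda\le C\quad(|\beta|\le12),\qquad\text{and}\qquad\Xi_n:=\Lambda\cD V_n\ \text{ satisfies \eqref{Xi}.}
\end{equation}
On the same balls, $\|\partial^\beta V_n\|_\lambda\le C_\beta r^{-|\beta|}$ for every $\beta$. Interpolating between (I1) and this bound, for a fixed large order, we find
\begin{equation}\label{tang}
\|\partial_{y'}^\beta V_n\|_{\lambda,H\cap B(z,r)}\le C\lambda^{1/2}r^{30-|\beta|},\qquad|\beta|\le31 .
\end{equation}

\medskip\noindent\emph{Step 2: the desired correction.}
In each disc $H\cap B(z,r/2)$, $z\in Z_n$, take the points of the grid of mesh $r'\lambda^{1/(2d)}$ through $z$. These points form $Z_{n+1}$. Put $\delta=r'\lambda^{1/(4d)}$ and $N_1=124d$, and define
\[
q(x,y)=-\sum_{z\in Z_{n+1}}\ \sum_{|\beta|\le30}\frac{\partial^\beta_{y'}V_n(x,z)}{\beta!}\,\delta^{|\beta|-1}\,\omega_\beta\Big(\frac{y-z}\delta\Big).
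\]
Then $\|q\|_\lambda\lesssim r^{29}$. By \eqref{tang} and the vanishing moments, the potential of the term indexed by $z$ has norm at most
\[
C\lambda^{1/2}r^{30}\min\{1,(\delta/|y-z|)^{N_1}\}.
\]
On $H\cap B(z,3r')$ it cancels the Taylor polynomial of $V_n$ of degree $30$, with an error at most $C\lambda^{1/2}r^{30}(r'/\delta)^{N_1}$. Both $r'/\delta$ and the ratio of $\delta$ to the mesh equal $\lambda^{-1/(4d)}$. Summing over $z$, and bounding the Taylor remainder by \eqref{tang}, we get
\begin{equation}\label{corr}
\begin{gathered}
\|G[q\,dy']\|_\lambda\lesssim r^{30},\\
\|G[q\,dy']\|_{\lambda,Y\setminus O_n}+\|V_n+G[q\,dy']\|_{\lambda,H\cap O_{n+1}}\le C\lambda^{1/2-31}r^{30}=o(r'^{30}).
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 3: decomposition into convex sources.}
Tile $H$ by cubes $Q$ of side $r^3$, and keep those that meet one of the shells $\{\delta\le|y-z|\le2\delta\}$, $z\in Z_{n+1}$. Let $b_Q$ be the centre of $Q$, and let $\hat Q$ be the $d$-dimensional cube with the same centre and side. The cubes $\hat Q$ lie in the interior of $O_n\setminus O_{n+1}$.

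Apply Lemma \ref{ridge} to $\Xi_n(\cdot,b_Q)$ and to the mean of $q$ over $Q$. This gives $k_j,\Phi_j,q_0$, whose dependence on $Q$ we suppress. Put $\ell=r^3\lambda^{-2d}$. Choose $b_j\in Q$ so that the balls $B(b_j,2\ell)$ are disjoint and contained in $\hat Q$, and let $\Sigma_j=H\cap\overline{B(b_j,\ell)}$. Define
\[
\fq=\sum_Q\Big(\sum_j\frac{|Q|}{|\Sigma_j|}\,\Phi_j\big(k_j\cdot\Xi_n(x,b_Q)\big)\one_{\Sigma_j}dy'-r^{-3}q_0\one_{\hat Q}\,dy\Big),\qquad P=G\fq .
\]
Measured in $\|\cdot\|_{\lambda'}$, the restriction of $\fq-q\,dy'$ to $\hat Q$ has total variation $\lesssim r^{29}|Q|$ and total mass $\lesssim r^{32}|Q|$. Use the bounds on the densities for the cubes adjacent to a given point, and the gradient estimate for $G$ on the others. This gives
\begin{equation}\label{P}
\|P-G[q\,dy']\|_{\lambda'}\lesssim r^{32}\log(1/r)\lesssim r^{31}.
\end{equation}

\medskip\noindent\emph{Step 4: producing the inputs.}
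We now arrange that the field on $\Sigma_j$ reproduces $k_j\cdot\Xi_n$. We do so by a compactly supported change, in the spirit of Gromov's inversion of underdetermined operators \cite{Gr}. Let $a=(a_0,\dots,a_d)=\Lambda^{T}k_j$, so that $|a|\le1/r$. Cutting off a polynomial, choose $\zeta\in C_c^\infty(B(0,2))$, with derivatives $O(|a|)$, such that
\[
\Delta^3\zeta=\tfrac12a_0y_d^2+\tfrac18\,y_d\sum_{0<i<d}a_iy_i-\tfrac1{12}\,\ell a_dy_d^3\qquad\text{on }B(0,1).
\]
Put $\zeta_j(y)=r^{27}\ell^8\zeta((y-b_j)/\ell)$. On functions of two points $y^1,y^2$ let $\mathcal L=2\nabla_1\cdot\nabla_2+\Delta_2-m_*$, and set
\[
U_j=\sum_{i=0}^5(-\mathcal L)^i\Delta_1^{5-i}\big[\zeta_j(y^1)V_n(x,y^2)\big]\Big|_{y^1=y^2=y}.
\]
On restrictions to the diagonal, $\Delta-m_*$ acts as $\Delta_1+\mathcal L$. The sum therefore telescopes:
\[
(\Delta-m_*)U_j=(\Delta^6\zeta_j)V_n-R_j,\qquad R_j=\mathcal L^6[\zeta_jV_n]\big|_{y^1=y^2=y}.
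\]
Let $U,\tilde m,R$ be the sums of all the $U_j,\Delta^6\zeta_j,R_j$. Each factor $\mathcal L$ puts at most one derivative on $\zeta_j$. So by \eqref{C12} the $i$-th term of $U_j$ is $O(r^{27}|a|\ell^{i-2})$, and
\begin{equation}\label{U}
\|U\|_\lambda\lesssim r^{20},\qquad|\tilde m|\lesssim r^{14},\qquad\|R\|_\lambda\lesssim r^{32}.
\end{equation}
On $\Sigma_j$ the term $i=0$ vanishes. The term $i=1$ equals $r^{27}(a_d\partial_dV_n-a_0(\Delta-m_*)V_n)$. The term $i=2$ equals $r^{27}(4a_0\partial_d^2V_n+\sum_{0<i<d}a_i\partial_i\partial_dV_n+O(|a|\ell))$. Hence
\[
U_j=r^{27}\big(a\cdot\cD V_n(x,b_Q)+O(r^2)\big)\qquad\text{on }\Sigma_j .
\]
Put $\widetilde W=W_n+U+P$. By (I1), \eqref{corr} and \eqref{P},
\begin{equation}\label{input}
\big\|r^{-27}\big(\widetilde W-W_n(x_0,\cdot)\big)-k_j\cdot\Xi_n(\cdot,b_Q)\big\|_{\lambda',\Sigma_j}\le Cr^2 .
\end{equation}

\medskip\noindent\emph{Step 5: the new medium.}
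Define
\begin{align*}
\widetilde\cN(W)=\cN_n(W)&-\Big(\tilde m\,\big(W-W_n(x_0,\cdot)\big)+\sum_Qr^{-3}q_0\one_{\hat Q}\Big)dy\\
&+\sum_{Q,j}\frac{|Q|}{|\Sigma_j|}\,\Phi_j\Big(\frac{W-W_n(x_0,\cdot)}{r^{27}}\Big)\one_{\Sigma_j}dy' .
\end{align*}
The new volume terms are small affine perturbations of \eqref{back}. Together with \eqref{back} they form finitely many soft elements, regular at $\widetilde W$ with parameters $(\lambda',r_0^{1/4},2\max m)$. By \eqref{input} and Lemma \ref{ridge}, the elements on the discs $\Sigma_j$ are regular at $\widetilde W$ with parameters $(\lambda',Cr^{27}/\lambda',\kappa)$, where $\kappa\lesssim r^2$.

The error in the equation is
\[
W^0+G\widetilde\cN(\widetilde W)-\widetilde W=G\big[\widetilde\cN(\widetilde W)-\cN_n(W_n)+\Delta U-\fq\big].
\]
It has three parts, which we estimate in $\|\cdot\|_{\lambda'}$.
\begin{itemize}
\item The old holes see only the change $P$, which is $o(r'^{30})$ outside $O_n$. By (I3) and \eqref{lip} they contribute $o(r'^{30})$.
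\item On the discs $\Sigma_j$ the density is $\lesssim r^{29}r^2$, by \eqref{input} and \eqref{comp}.
\item The volume density is $-R-\tilde m(U+P)-m_*P\one_{O_n}$. Since $O_n$ lies in a slab of width $6r$, we have $G\one_{O_n}\le Cr$. By \eqref{corr}, \eqref{P} and \eqref{U}, the potential of this density is $\lesssim r^{31}$.
\end{itemize}
So the error is $o(r'^{30})$.

Now use Lemma \ref{replace}, at the field $\widetilde W$ and with $\eps\le r^{31}$, to replace all the soft elements in $O_n\setminus O_{n+1}$ by holes. This defines $\cN_{n+1}$. Over all the stages each part of $Y$ is replaced only once, so
\[
\sup G\fk\le4\kappa_0+C\sum_nr_n\le5\kappa_0 .
\]
By (I3) and \eqref{lip}, the right side of \eqref{eq} is a $\frac12$-contraction on the ball of radius $r'^{30}$ around $\widetilde W$. Hence it has a fixed point with
\[
\|W_{n+1}-\widetilde W\|_{\lambda'}=o(r'^{30}).
\]
Since $U=0$ on $O_{n+1}$, (I1) follows from \eqref{corr} and \eqref{P}. Property (I2) follows from \eqref{U}. Property (I3) holds because the field has moved by $o(r'^{30})$ on the old holes, while the new holes have $\eta\ge r^{28}$.

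\medskip\noindent\emph{Step 6: the limit.}
The fields $W_n$ converge uniformly to some $W$. By \eqref{lip} with $\lambda'\to\infty$ we can pass to the limit in \eqref{eq}, and the term \eqref{back} disappears. Put $E=\bigcap_nO_n$. Then (a) follows from (I1), and (b) was shown above.

Each point of $Z_n$ gives rise to at least $\lambda_n^{d-3/2}$ points of $Z_{n+1}$. Splitting mass equally among them defines a probability measure on $E$ that gives mass at most $(r_n/r_0)^{d-3/2}$ to each ball of $O_n$. Since $\vartheta\le1/(4d)$, it gives mass $O(R^{d-7/4})$ to every ball of radius $R$. This proves (c).
\end{proof}

We record two more features of the construction. First, by Lemma \ref{replace}(c),
\begin{equation}\label{tail}
\sup G[\one_{O_n}\fk]\to0 .
\end{equation}
Second, consider a hole with centre $b$ that replaces part of $\Sigma_j\subset Q$ at stage $n$. On the boundary of its cell, $W=\widetilde W+O(r^{30})$. We take the holes in Step 5 small enough that \eqref{input} and Lemma \ref{hole}(b) give
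\begin{equation}\label{read}
\Theta:=\frac{\Psi(u)-u\Psi'(u)-W_n(x_0,b)}{r^{27}}=k_j\cdot\Xi_n(x,b_Q)+O(r^2)\qquad\text{on }\partial K,
\end{equation}
where $K$ is the contact set for $W(x,\cdot)$. The function $\Theta$ does not depend on $x$. Thus the point at which a path is stopped carries information about its starting point.

\subsection{The optimal stopping problem}

For $x\in X$ let $K_x$ be the union of the contact sets of all the holes, and let $\rho_x$ be the sum of their measures. Put
\[
\widehat W(x,\cdot)=W^0(x,\cdot)+G\rho_x\qquad\text{on }\overline D .
\]
In $Y$, this equals $W$ outside the cells. In a cell $S$ it equals the function $h+G_S\rho$ of Lemma \ref{hole}. Let $A$ be the union of the cores. Define $\psi$ to be the obstacle on each core, $0$ on $\partial D$, and $W(x_0,\cdot)$ on $E$. Then
\begin{equation}\label{dual}
\widehat W(x,\cdot)\ge\psi\ \text{ on }A\cup E\cup\partial D,\qquad\text{with equality exactly on }K_x\cup E\cup\partial D .
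\end{equation}

Let $T_x$ be the entrance time of $K_x\cup\partial D$, and let $T_A,T_E$ be the entrance times of $A,E$. By Lemma \ref{replace}(d) and the Borel--Cantelli lemma, a path started in $X\cup E$ meets only finitely many cores before $\tau_D$. Hence $B_{T_x}\in K_x\cup\partial D$. For bounded Borel $\chi$ put
\[
\Pi\chi(x,y)=\E^y[\chi(B_{T_x})].
\]
The facts from classical potential theory that we use below can be found in \cite{PS}.

\begin{lemma}\label{reach}
For every $x\in X$ we have $\mathbb P^x(T_E<T_x)>0$.
\end{lemma}

\begin{proof}
Let $e$ be the measure in Proposition \ref{iter}(c). If the claim fails, then $T_E\ge T_A\wedge\tau_D$ almost surely. The potential $Ge$ is continuous, and harmonic off $E$. Hunt's switching identity and Lemma \ref{replace}(d) then give
\[
Ge(x)=\E^x[Ge(B_{T_A});T_A<\tau_D]=\int\E^y[G(x,B_{T_A});T_A<\tau_D]\,e(dy)\le10\kappa_0\max_YG(x,\cdot).
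\]
But Harnack's inequality in $B(0,1/2)$ gives $Ge(x)\ge3^{-d}\max_YG(x,\cdot)>0$. This contradicts the choice of $\kappa_0$.
\end{proof}

\begin{lemma}\label{dense}
Every continuous function on $X\times E$ is a uniform limit of functions $\Pi\chi$, with $\chi$ bounded, Borel and supported in $A$.
\end{lemma}

\begin{proof}
In this proof $r_0$ is fixed and $n\to\infty$. The maps $\Xi_n$ converge uniformly on $X\times E$ to a map $\Xi$. Its first $d$ components are injective in $x$ and take values in $(-\pi,\pi)^d$. By the Stone--Weierstrass theorem it suffices to treat
\[
F(x,y)=f(y)\,\varphi(k\cdot\Xi(x,y)),
\]
where $f,\varphi$ are bounded Lipschitz functions and $k=(k',0)/|k'|$ with $k'\in\Z^d\setminus\{0\}$.

We use the notation of stage $n$. Put
\[
q^F=\sum_{z\in Z_{n+1}}f(z)\,\varphi(k\cdot\Xi_n(x,z))\,\delta^{-1}\omega_0\Big(\frac{y-z}\delta\Big).
\]
As in Step 2, $G[q^Fdy']$ is uniformly bounded, tends uniformly to $F$ on $X\times E$, and tends uniformly to $0$ outside $O_n$.

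For large $n$, every cube $Q$ contains a disc $\Sigma_j$ with $k_j=k$; select one. If $Q$ meets the shell around $z$, let
\[
a_Q=\frac{f(z)}{|\Sigma_j|}\int_Q\delta^{-1}\omega_0\Big(\frac{y-z}\delta\Big)dy',\qquad g_Q(x)=a_Q\,\varphi(k\cdot\Xi_n(x,b_Q)).
\]
Then $|a_Q|\lesssim r^{-1}$. Let $\fq^F=\sum_Qg_Q(x)\sum_Sp\,\varsigma_S$, where $S$ runs over the holes that replace the selected disc. Since $|b_Q-z|\le3\delta$, the masses of $\fq^F$ and of $q^Fdy'$ on $\hat Q$ differ by $O(|Q|)$. As in \eqref{P},
\[
\sup\big|G\fq^F-G[q^Fdy']\big|\le C\sup G[\one_{O_n}dy']+C\lambda^{C_d}r^2\log(1/r).
\]
This tends to $0$, because the area of $H\cap O_n$ does.

Move the mass that $\fq^F$ puts on each sphere $\partial S$ to the centre of $S$. This adds $g_Q(x)u$ to the potential in $S$ and changes nothing elsewhere. The new potential is bounded and harmonic outside $K_x$. So for $y\in E$,
\[
G\fq^F(y)=\Pi[G\fq^F](x,y)+\Pi\Big[\sum_{Q,S}g_Q(x)\,u\,\one_S\Big](x,y).
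\]
By \eqref{tail} and Lemma \ref{replace}(d), $\mathbb P^y(B_{T_x}\in O_n)\to0$ uniformly. Hence the first term on the right tends to $0$, and the second tends to $F$.

Define $\chi_n=a_Q\,u\,\varphi(\Theta)$ on the cores of these holes, and $\chi_n=0$ elsewhere. To make $\chi_n$ bounded, set it to zero on a small ball around each centre, contained in the interior of $K_x$ for all $x$. By \eqref{read}, $|\chi_n-g_Q(x)u|\lesssim r\,u$ on the free boundaries. Also
\[
\Pi\Big[\sum u\,\one_S\Big](x,y)\le\sum p\,G\varsigma_S(y)\le C .
\]
Therefore $\Pi\chi_n\to F$ uniformly.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{local}]
Let $\mu$ be supported in $X$. Put $T=T_{B_0}$ and $\sigma=T\wedge T_E$. Let $\tau^*$ equal $\sigma$ or $T$ according to an independent fair coin, and let $\nu$ be the law of $B_{\tau^*}$. This law is carried by $A\cup E\cup\partial D\subset Y\cup\partial D$.

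Let $\tau\in\cT(\mu,\nu)$. Its expected occupation measure is finite and has Laplacian $2(\nu-\mu)$, so it coincides with that of $\tau^*$. In particular it is carried by $\overline D$, which forces $\tau\le\tau_D$. Write $\rho_x$ also for the density of $\rho_x$. Since $W^0(x,\cdot)-c(x,\cdot)$ is harmonic in $D$, Dynkin's formula gives
\[
\E[c(B_0,B_\tau)]=C(\mu,\nu)+\E\big[\widehat W(B_0,B_\tau)-\psi(B_\tau)\big]+\tfrac12\,\E\int_0^\tau\rho_{B_0}(B_t)\,dt ,
\]
where
\[
C(\mu,\nu)=\int\psi\,d\nu+\int\big(c(x,x)-\widehat W(x,x)\big)\,d\mu(x).
\]
This constant is finite, because $\psi(B_{\tau^*})=\widehat W(B_0,B_{\tau^*})$ and $G\rho_x(x)$ is bounded on $X$. The other two terms are nonnegative by \eqref{dual}, and they vanish for $\tau^*$. So $\tau^*$ is optimal, and every optimal $\tau$ satisfies
\[
\tau\le T,\qquad B_\tau\in K_{B_0}\cup E\cup\partial D .
\]

Let $\pi=\mu(dx)\pi_x(dy)$ be the plan of an optimal $\tau$. For bounded Borel $\chi$ vanishing on $E$, the strong Markov property gives
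\begin{equation}\label{sweep}
\Pi\chi(x,x)=\int\chi\,d\pi_x+\int_E\Pi\chi(x,y)\,\pi_x(dy).
\end{equation}
Integrating in $x$ shows that $\int_{X\times E}\Pi\chi\,d\pi$ is determined by $\mu$ and $\nu$. By Lemma \ref{dense}, so is the restriction of $\pi$ to $X\times E$. Then \eqref{sweep} determines the rest of $\pi$. This proves (i).

Suppose that the hitting time $\tau$ of a barrier $R$ is optimal. The points of the section $R_x$ that are irregular for it form a polar set. Hence $B_\tau$ is almost surely regular for $R_{B_0}$. By (i), the plan of $\sigma$ is absolutely continuous with respect to that of $\tau$. So $B_\sigma$ is also almost surely regular for $R_{B_0}$, and the strong Markov property gives $\tau\le\sigma$. Lemma \ref{reach} now yields $\E\tau\le\E\sigma<\E\tau^*$. This is impossible, because $\tau$ and $\tau^*$ have the same expected occupation measure. This proves (ii).

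Finally, let $\tau_\eps$ be the exit time from $B(B_0,\eps)$, with $\eps<\operatorname{dist}(X,Y\cup\partial D)$. It has an atomless law, and by rotation invariance it is independent of $(B_0,B_{\tau_\eps+\,\cdot})$. So the coin can be replaced by any event of probability $\frac12$ determined by $\tau_\eps$, without changing the plan. This proves (iii).
\end{proof}

\section{Existence of flat germs}\label{S3}

In Sections \ref{S31} and \ref{S32} we assume \eqref{H}. With $W^0=-\cG_D$, and with all derivatives taken at $(x_0,y_0)$, put
\[
f=\nabla_x\Delta_yW^0\ne0,\qquad L=\nabla_y\nabla_xW^0,\qquad M=-\nabla_x^2W^0>0 .
\]
The matrix $L$ is invertible. Problem \eqref{opt} is unaffected if we change coordinates by a similarity or multiply the cost by a positive constant, and we do both freely. Let $\B=B(0,1)$.

\subsection{Prescribing the gain function in a small cavity}\label{S31}

Call a solution $v:\B\to\R^d$ of $\Delta v=f$ \emph{attainable} if there are domains $D_n$, each with its own choice of coordinates and of multiple of the cost, such that the following holds. We have $x_0\in D_n\setminus\B$, and each compact subset of $\B$ is eventually contained in $D_n$. Moreover, with $W_n^0=-\cG_{D_n}$,
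\begin{equation}\label{att}
G_{D_n}-G_\B\to0,\qquad\nabla_xW^0_n(x_0,\cdot)\to v,\qquad\gamma_n^{-1}\nabla_x^2W_n^0(x_0,\cdot)\to-u_0M
\end{equation}
locally smoothly in $\B$. Here $\gamma_n>0$, and $u_0$ is some positive harmonic function with $u_0(0)=1$. Such functions $u_0$ form a compact family, so locally uniform limits of attainable maps are attainable.

\begin{lemma}\label{cavity}
If $d\ge3$, every solution of $\Delta v=f$ that is smooth on $\overline\B$ is attainable.

If $d=2$, there is a vector $f_1$, linearly independent of $f$, with the following property. Let $0<\eps<1$, and let $u$ be smooth on $\overline\B$, with $\Delta u=1$ and $u>0$ on $\partial\B$. Let $h_\eps$ be the harmonic function with boundary values $uy_2/(1+\eps y_1)$. Then $uf+\eps h_\eps f_1$ is attainable.
\end{lemma}

\begin{proof}
We use the following theorem of Dal Maso--Malusa \cite{DM}. Let $\fm$ be a finite measure with compact support in $D$ that does not charge polar sets. Then there is a sequence of domains, each obtained from $D$ by removing finitely many disjoint closed balls that approach $\supp\fm$, with the following property. For every $F\in H^{-1}(D)$, the Dirichlet solutions of $-\Delta w=F$ in these domains converge weakly in $H_0^1(D)$ to the solution of $-\Delta w+\fm w=F$. The convergence is smooth away from $\supp\fm$. It therefore suffices to obtain \eqref{att} with killing by a measure in place of a smaller domain.

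Let $\Omega\supset\B$ be a domain, with $\Omega=\B$ if $d=2$, and let $\phi>0$ be smooth on $\partial\Omega$. Write the second variable as $y_\delta+\delta y$, where $\delta\to0$ and $y_\delta\to y_0$. In the variable $y$ the Green function of $D$ is $G^\delta=\Gamma+\ell_\delta+o(1)$, locally smoothly. Here $\ell_\delta=0$ if $d\ge3$, and $\ell_\delta=\frac1{2\pi}\log(1/\delta)+\text{const}$ if $d=2$.

Kill by $(\delta\phi)^{-1}$ times the surface measure of $\partial\Omega$. This replaces a function $w^0$ by $w=w^0-G^\delta\rho$, where the surface density $\rho$ solves
\begin{equation}\label{layer}
\delta\phi\rho+G^\delta\rho=w^0\qquad\text{on }\partial\Omega .
\end{equation}
In $\Omega$, the function $w/\delta$ has Laplacian $\Delta w^0/\delta$ and boundary values $\phi\rho$. The operator in \eqref{layer} is uniformly coercive on $H^{-1/2}(\partial\Omega)$. Taking $w^0=G^\delta(\cdot,z)$ shows that the killed Green function converges to $G_\Omega$. Next take
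\[
w^0=\delta^{-1}\nabla_xW^0(x_0,\cdot)\qquad\text{and}\qquad w^0=\max(1,\ell_\delta)\,\nabla^2_xW^0(x_0,\cdot).
\]
In the first case, $w/\delta$ is the new gradient, once $x$ is rescaled like $y$ and the cost is multiplied by $\delta^{-3}$. Its Laplacian tends to $f$. In the second case the Laplacian of $w/\delta$ tends to $0$.

\smallskip
\emph{The case $d=2$.} Rotate the coordinates so that $Le_1=af$ with $a>0$, and put $f_1=Le_2/a$. Given $p\in\R^2$, the inverse function theorem provides $y_\delta$ for which the first datum is $\ell_\delta p+Ly+o(1)$. The energy estimate for $\rho-p/2\pi$ shows that this difference is bounded in $H^{-1/2}$ and that its mass tends to $0$. Hence $\rho\rightharpoonup p/2\pi+2Ly$. For the second datum, in the same way, $\rho\rightharpoonup-M/2\pi$. Now take $p=4\pi af/\eps$ and $\phi=\eps u/(2a(1+\eps y_1))$. The limiting boundary values of the gradient are then those of $uf+\eps h_\eps f_1$.

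\smallskip
\emph{The case $d\ge3$.} Take $y_\delta=y_0$. For the first datum, $\rho$ tends weakly to the solution $\rho_\Omega$ of $\Gamma*\rho_\Omega=Ly$ on $\partial\Omega$. For the second, it tends to $-M$ times the equilibrium density. So we obtain \eqref{att} with $G_\Omega$ in place of $G_\B$, where $v$ has boundary values $\phi\rho_\Omega$. It remains to choose $\Omega$ and $\phi$.

Every harmonic map that is smooth on $\overline\B$ is a locally uniform limit of finite sums $\sum c_iP_i$. Here the $c_i\in\R^d$ are distinct and nonzero, and the $P_i$ are Poisson kernels of $\B$ with distinct poles $\zeta_i$, normalized by $P_i(0)=1$. Add to $\B$ the balls $B(RL^{-1}c_i,1)$. For this union, $\rho_\Omega/R\to(d-2)c_i$ on the $i$-th added sphere as $R\to\infty$. Fix $R$ large, and join the $i$-th ball to $\zeta_i$ by a thin tube, with the tubes disjoint. Let the tubes shrink to arcs. Arcs are polar, so the resulting change in $\rho_\Omega$ away from them tends to $0$. Also $G_\Omega\to G_\B$ and $G_\Omega1\to G_\B1$ in $\B$.

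Fix a point of the $i$-th added sphere away from the arc. The Poisson kernel of $\Omega$ with this pole, normalized at $0$, converges to $P_i$. Indeed, on $\partial\B$ it is supported in the mouths of the tubes. Poisson's formula in $\B$ therefore bounds it uniformly on $\B\cap\partial B(\zeta_i,\eta)$, for a fixed small $\eta$. By the maximum principle it is then bounded on the other mouths, whose area tends to $0$.

We let $\phi$ approximate a suitable positive combination of Dirac masses at these points. This produces harmonic parts arbitrarily close to $\sum c_iP_i$, and a diagonal argument concludes.
\end{proof}

\subsection{Cancelling the tangential derivatives}\label{S32}

For a function $h$ defined near $0$, write $\jmath h=(\partial^\beta_{y'}h(0))_{|\beta|\le N}$.

\begin{lemma}\label{cone}
To $b\in\{y_d=1\}$ associate the vector formed by the derivatives $\partial_{y'}^\beta$, $1\le|\beta|\le N$, and $\partial_1\partial_d$ of $\Gamma(\cdot-b)$ at $0$. There is a finite set $\mathcal B\subset\{y_d=1\}$ for which the positive combinations of these vectors fill the whole space.
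\end{lemma}

\begin{proof}
Otherwise, by separation, some nonzero operator $P(\partial_{y'})+a\,\partial_1\partial_d$ with $P(0)=0$ maps $\Gamma$ to a function that is nonnegative on $\{y_d=-1\}$. The linear part of $P$ contributes an odd term of order $|y'|^{1-d}$, while all the other terms are $O(|y'|^{-d})$. So the linear part vanishes. What remains is an integrable tangential divergence with integral zero, and hence it vanishes identically. The Fourier transform in $y'$ gives $P(i\xi)+ia\xi_1|\xi|=0$. Thus $a=0$ and $P=0$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{general}]
By Proposition \ref{local} it suffices to construct a flat germ.

\medskip\noindent\emph{Step 1: a model for the gradient.}
We choose a finite set of vectors $\theta$, and distinct nonzero numbers $t_\theta$. We require that the powers $(\theta\cdot x)^k$ span the homogeneous polynomials of degree $k$ for each $k\le N$, and that $M=\sum c_\theta\,\theta\otimes\theta$ with all $c_\theta>0$. For every small $\eps$ we find an attainable $v$ such that:
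\begin{enumerate}
\item[(M1)] $\jmath v=0$;
\item[(M2)] the vectors $f$, $\partial_dv(0)$ and $\partial_i\partial_dv(0)$, $1<i<d$, form a basis, and $\partial_1\partial_dv(0)=a_1\partial_dv(0)$ with $a_1$ bounded as $\eps\to0$;
\item[(M3)] for all $\theta$ and all $b\in\mathcal B$, there is a point $y_{\theta,b}=\eps(t_\theta b+o(1))$ at which $v$ is a nonzero multiple of $\theta$.
\end{enumerate}

If $d\ge3$, complete $f$ to a basis $f,f_1,\dots,f_{d-1}$ and start from
\[
\tfrac12y_d^2f+y_d\Big(f_1+\sum_{1<i<d}y_if_i\Big).
\]
Add a harmonic polynomial map, vanishing to order $N+1$ at $0$, so that $v(\eps t_\theta b)=\theta$. It exists by Hermite interpolation in a complex coordinate of a generic $2$-plane.

If $d=2$, apply Lemma \ref{cavity} with $u=\frac12y_2^2+\eta\,\mathrm{Re}(y_1+iy_2)^{2N}$. For a fixed small $\eta>0$, this function is positive on $\partial\B$. The function $h_\eps$ is odd in $y_2$, and $a:=\partial_2h_0(0)>0$. This gives (M1) and (M2). Moreover,
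\[
\eps^{-2}v(\eps y)\to\tfrac12y_2^2f+ay_2f_1\qquad\text{locally smoothly}.
\]
So (M3) holds if we take $\theta=\frac{t_\theta}{2a}f+f_1$. Such vectors generate all lines but two, so the requirements on the $\theta$ can be met.

\medskip\noindent\emph{Step 2: a model for the higher order terms.}
Fix $\theta$, and consider $h=\sum_bw_bG_\B(\cdot,y_{\theta,b})$. We impose the linear conditions
\[
\partial^\beta_{y'}h(0)=h(0)\,\partial_{y'}^\beta u_0(0)\quad(1\le|\beta|\le N),\qquad\partial_1\partial_dh(0)=\eps^{-d}.
\]
Multiply them by $\eps^{d-2+|\beta|}$ and by $\eps^d$ respectively. As $\eps\to0$, the matrix of this system converges, uniformly in $u_0$, to that of Lemma \ref{cone} with its rows multiplied by nonzero constants. So for small $\eps$ it has full rank, and the system has a bounded solution with all $w_b>0$. In particular $h(0)>0$, and it follows that the map $w\mapsto\jmath h$ is onto. Since $h(0)$ and $\partial_dh(0)$ are $O(\eps^{1-d})$, the function $h_\theta=h/h(0)$ satisfies
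\[
\jmath(h_\theta-u_0)=0,\qquad(\partial_1\partial_d-a_1\partial_d)(h_\theta-u_0)(0)>0 .
\]
Fix such an $\eps$, and put
\[
J_k(w)=\sum_{\theta,b}w_{\theta,b}\,\big(v(y_{\theta,b})\cdot x\big)^k\,G_\B(\cdot,y_{\theta,b}).
\]
We have proved two facts.
\begin{enumerate}
\item[(A)] For $1\le k\le N$, the map $\jmath J_k$ is onto the space of jets with values in the homogeneous polynomials of degree $k$.
\item[(B)] For every $u_0$ there are positive weights $w$ such that $V_2=-\frac12u_0\,x\cdot Mx+J_2(w)$ has $\jmath V_2=0$, and the quadratic form $(\partial_1\partial_d-a_1\partial_d)V_2(0)$ is positive definite.
\end{enumerate}
Indeed, in (B) we take $V_2=\frac12\sum c_\theta(\theta\cdot x)^2(h_\theta-u_0)$. Taken together, (A) and (B) are stable under small perturbations of the finitely many numbers involved, uniformly in $u_0$. In particular they persist when the point masses at $y_{\theta,b}$ are replaced by smooth probability densities $\beta_{\theta,b}$ with small supports in the interior of $Y\setminus\{0\}$.

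\medskip\noindent\emph{Step 3: passage to a true domain.}
Take a small constant $m_*>0$. The polynomials of degree at most $N$ that are harmonic and even in $y_d$ are mapped isomorphically by $\jmath$. So we can add a small polynomial map of this kind to $v$ in such a way that
\[
\jmath\,(I+G_\B\,m_*\one_Y)^{-1}v=0 .
\]
The new $v$ is attainable if $d\ge3$. If $d=2$, we add the polynomial to $u$ instead. The component along $f_1$ then remains odd in $y_2$, and the same conclusion holds.

Now let $D=D_n$ be as in \eqref{att}, with $n$ large. Expand the solution of \eqref{Veq} as $V_1+V_2+\cdots$, with $V_k$ homogeneous of degree $k$ in $x-x_0$. Writing $W^0_{(k)}$ for the corresponding part of $W^0$, we have
\[
V_1=(I+Gm)^{-1}W^0_{(1)},\qquad V_k=(I+Gm)^{-1}\big(W^0_{(k)}+G[\phi_kV_1^k+R_k]\big).
\]
Here $R_2=0$, and $R_k$ is determined by $m$ and $\phi_2,\dots,\phi_{k-1}$.

Take $m=m_*+\sum w_{\theta,b}\beta_{\theta,b}$. At $w=0$, the jet $\jmath V_1$ tends to $0$ as $n\to\infty$, and its derivative in $w$ is close to $-\jmath J_1$. By (A) and the inverse function theorem, there are weights tending to $0$ for which $\jmath V_1=0$. Thus $m$ satisfies the requirements of Definition \ref{germ}.

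By the stability of (B), we obtain $\jmath V_2=0$ with $\phi_2=\gamma_n\sum w_{\theta,b}\beta_{\theta,b}$, where now all the weights are positive. By (A), we then choose $\phi_3,\dots,\phi_N$ successively in the span of the $\beta_{\theta,b}$, so that $\jmath V_k=0$. This gives $|\phi_k|\le C\phi_2$ and (G1).

By (M2), the linear map $\cD V_1(\cdot,0)$ has rank $d$. Its image is annihilated by a covector close to the one representing $\partial_1\partial_d-a_1\partial_d$. By (B), this covector is positive definite on $\gamma_n^{-1}\cD V_2(\cdot,0)$. This is (G2).
\end{proof}

\subsection{The power costs}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By translation and Brownian scaling, any compactly supported $\mu$ can be moved into any ball. So it suffices to verify \eqref{H}. Its last condition holds for $\pm|x-y|^\alpha$ whenever $\alpha\ne2$ and $x_0\ne y_0$. Put
\[
h(x,y)=\E^y|x-B_{\tau_\B}|^\alpha,\qquad\cG(x,y)=h(x,y)-|x-y|^\alpha .
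\]
The function $h$ is smooth on $\B\times\B$, and
\[
\nabla_xh(0,y)=-\alpha y,\qquad\nabla_xh(x,y)=\alpha\Big(\frac{d+\alpha-2}d\,x-y\Big)+O(|x|^2+|y|^2).
\]

\emph{Minimization with $\alpha>2$.} The cost is $C^2$, and its Hessian vanishes on the diagonal. For small $y_0\ne0$, the implicit function theorem gives a critical point
\[
x_0=\frac d{d+\alpha-2}\,y_0+o(|y_0|)\ne y_0
\]
of $\cG(\cdot,y_0)$. Then \eqref{H} holds with $D=\B$.

\smallskip
\emph{Maximization with $1<\alpha<2$.} Now the gain function is $-\cG$. Since $-\cG(\cdot,0)$ has a strict local minimum at $0$, the function $-\cG(\cdot,y_0)$ has a local minimum $x_0$ that tends to $0$ with $y_0$. For small $y_0\ne0$ we have $\nabla_xh(y_0,y_0)\ne0$, so $x_0\ne y_0$. The Hessian of $|\cdot|^\alpha$ at $x_0-y_0$ is at least $\alpha(\alpha-1)|x_0-y_0|^{\alpha-2}I$, and it dominates the second derivatives of $h$. So \eqref{H} holds with $D=\B$.

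\smallskip
\emph{Minimization with $d=2$ and $\alpha<2$, $\alpha\ne1$.} Remove from $\B$ a closed disc with centre $p$ and radius $\eps$. Seen from $y$ away from $p$, the harmonic measure on its boundary has density $P_\eps(y)+O(\eps)$ with respect to the uniform law, where
\[
P_\eps(y)\sim\frac{2\pi G_\B(y,p)}{\log(1/\eps)} .
\]
These estimates may be differentiated in $y$. The new gain function $\cG_\eps$ is $\cG$ minus the integral of $\cG(x,\cdot)$ against this measure. Let $k(x)$ be the mean of $|x-\omega|^\alpha$ over $\omega\in\partial\B$, so that $\nabla k(0)=0$ and $\nabla^2k(0)=\frac{\alpha^2}2I$. For $|x-p|\le\eps/4$ we get
\begin{align*}
\nabla_x\cG_\eps(x,y)&=\nabla_x\cG(p,y)+P_\eps(y)\,\eps^{\alpha-1}\,\nabla k\big(\tfrac{x-p}\eps\big)+o(1)\quad\text{in $C^1$ with respect to $y$},\\
\nabla^2_x\cG_\eps(x,y)&=P_\eps(y)\,\eps^{\alpha-2}\big(\nabla^2k\big(\tfrac{x-p}\eps\big)+o(1)\big).
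\end{align*}
In particular, the Hessian is positive definite when $x-p=o(\eps)$. It remains to find such an $x$ for which $\nabla_x\cG_\eps(x,\cdot)$ has a nondegenerate zero.

If $1<\alpha<2$, let $x=p$ be the point $x_0$ of the previous case. Then $\nabla_x\cG(p,\cdot)$ has a nondegenerate zero different from $p$, and it persists for small $\eps$.

If $\alpha<1$, take $p=0$, so that $P_\eps(y)=\log|y|/\log\eps$. The function $a(t)=(t^{\alpha-1}-t)/\log(1/t)$ is unbounded on $(0,1)$, so we can fix $t$ with $a'(t)\ne0$. Since $\eps^{1-\alpha}\log(1/\eps)\to0$, there is $x=o(\eps)$ with
\[
\eps^{\alpha-1}\nabla k(x/\eps)=-\alpha\,a(t)\log(1/\eps)\,e_1 .
\]
Then $\nabla_x\cG_\eps(x,\cdot)$ converges in $C^1$, near $te_1$, to
\[
\alpha\big[(|y|^{\alpha-2}-1)\,y-a(t)\log(1/|y|)\,e_1\big].
\]
This map vanishes at $te_1$. Its Jacobian there is diagonal, with the nonzero entries $\alpha a'(t)\log(1/t)$ and $\alpha(t^{\alpha-2}-1)$. So again the zero persists.

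In both cases $x$ lies in the removed disc. Fix $\eps$, put back the disc $B(p,\eps/2)$, and connect it to the rest of the domain by a thin channel. As the channel closes, the harmonic measure from $y$ converges weakly to the previous one, while $x$ stays at a fixed distance from the boundary. Hence the gain functions converge smoothly near the pair just found, and \eqref{H} holds for a sufficiently thin channel.
\end{proof}

\section{Appendix: The response of a small obstacle}

\begin{proof}[\bf Proof of Lemma \ref{hole}]
Put $k=h+C_0|y-b|^2$. Then $\Delta k>0$, and $k(b)=\bar w+O(\varrho^2)$, smoothly in $(x,w)$. We look for $\rho=F\one_K\,dy$, where
\[
F=-\Delta\big(\Psi(u)-k\big)>0 .
\]
For any $K$, the function $R=G_S\rho+k-\Psi(u)=h+G_S\rho-\psi$ is then harmonic in the interior of $K$. We choose $K$ so that $R$ vanishes there.

\smallskip
\emph{Rescaling.} For $u_0$ near $-1/\Phi'(I)$, let $a$ be the radius of the sphere $\{u=u_0\}$, and put $\varkappa=pa^{2-d}$. Rescale so that this sphere becomes $\partial\B$. Then
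\[
u=u_0+\varkappa\big(\Gamma-\Gamma|_{\partial\B}\big),\qquad F=F_0+\Delta k,\qquad F_0=\varkappa^2|\Psi''(u)|\,|\nabla\Gamma|^2 .
\]
On $\{\frac12\le|y|\le3\}$ the functions $F_0/\varkappa^2$ form a precompact family of smooth radial functions, and they are bounded below near $\partial\B$.

Let $\eps$ be the ratio of the radius of the core to $\varrho$. If $d\ge3$, then $\varkappa$ is bounded above and below, and $\eps\to0$. If $d=2$, then $\varkappa=p\to0$ and $\eps\le e^{-c/p}$. In both cases $\eps=o(\varkappa^j)$ for every $j$. Call a quantity \emph{negligible} if it is $O(\varkappa^{-C}\eps)$ together with its derivatives of order at most $s+1$ in $(u_0,x,w)$. A derivative in $u_0$ costs at most a factor $C/\varkappa$. By interior estimates, $k-k(b)$ is negligible in every $C^j$ norm on $B(0,3)$. So is the regular part of $G_S$, up to an additive constant.

\smallskip
\emph{The shape of $K$.} Take $K=\{|y|\le1+\eta(y/|y|)\}$, where $\eta\in C^{2,1/2}(\partial\B)$ is small and has mean zero. We solve
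\begin{equation}\label{shape}
\varkappa^{-2}\,y\cdot\nabla R=\text{constant}\qquad\text{on }\partial K .
\end{equation}
Let $\chi$ be a radial cutoff supported in $B(0,3)$ and equal to $1$ on $B(0,2)$. The function $\Gamma*(\chi F_0)-\Psi(u)$ is radial and harmonic in $B(0,2)$, hence constant there. So, up to a constant and negligible terms,
\[
R=-\Gamma*(\chi F_0\one_{K^c})\qquad\text{in }B(0,2).
\]

For smooth $g$, the function $Z=y\cdot\nabla\Gamma*(g\one_K)$ solves the transmission problem
\[
-\Delta Z=(y\cdot\nabla g+2g)\one_K-g\,(y\cdot n)\,\mathcal H^{d-1}|_{\partial K}.
\]
Pull this problem back by a $C^{2,1/2}$ diffeomorphism that depends affinely on $\eta$ and is the identity away from $\partial\B$. Its coefficients and data then depend smoothly on $\eta$. By Schauder theory, so does its solution, in $C^{2,1/2}$ on each side of $\partial\B$. Thus the left side of \eqref{shape} is a smooth $C^{2,1/2}$-valued function of $\eta$, with uniform bounds.

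Without the negligible terms, this function vanishes at $\eta=0$. Its derivative there multiplies spherical harmonics of degree $l\ge1$ by
\[
\frac{F_0|_{\partial\B}}{\varkappa^2}\cdot\frac l{2l+d-2}.
\]
This operator is a positive multiple of the identity plus a compact operator, and it is injective on functions of mean zero. It is therefore an isomorphism modulo constants. The implicit function theorem gives a negligible solution $\eta$ of \eqref{shape}.

The function $y\cdot\nabla R$ is harmonic in $K$, constant on $\partial K$, and zero at the origin. So it vanishes, and $R$ is constant on the star-shaped set $K$.

\smallskip
\emph{The size of $K$.} Outside $\B$ we have $G_S(F_0\one_\B)=\Psi'(u_0)\,u$. Hence the constant value of $R$ on $K$ is
\[
k(b)-\big(\Psi(u_0)-u_0\Psi'(u_0)\big)+\text{negligible}.
\]
The expression in brackets has derivative $-u_0\Psi''(u_0)>0$. By \eqref{leg}, the constant therefore vanishes for
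\[
u_0=-1/\Phi'(\bar w)+o(1)\qquad\text{in }C^{s+1}.
\]
This gives (b). In the original variables, $\rho$ has mass $p(\Psi'(u_0)+\text{negligible})$. The harmonic measure of $S$ from a point of $K$ has density $1+\text{negligible}$ with respect to $\varsigma_S$. Together with \eqref{leg}, this gives (c).

It remains to check that $R>0$ on $A_S\setminus K$. On $\partial K$ we have $R=y\cdot\nabla R=0$. In an outer collar of fixed width, the radial derivative of $y\cdot\nabla R$ is at least $c\varkappa^2$, as it is in the radial case. So $R>0$ in the collar. Beyond it, $R$ differs by a negligible amount from
\[
\Psi(u_0)+\Psi'(u_0)(u-u_0)-\Psi(u),
\]
which is at least $c\varkappa^2$ by concavity. This proves (a).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} A. Barron, Universal approximation bounds for superpositions of a sigmoidal function, \emph{IEEE Trans. Inform. Theory} 39 (1993).
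\bibitem{BCH} M. Beiglb\"ock, A. Cox, M. Huesmann, Optimal transport and Skorokhod embedding, \emph{Invent. Math.} 208 (2017).
\bibitem{BJ} M. Beiglb\"ock, N. Juillet, On a problem of optimal transport under marginal martingale constraints, \emph{Ann. Probab.} 44 (2016).
\bibitem{BW} J. Bourgain, T. Wolff, A remark on gradients of harmonic functions in dimension $\ge3$, \emph{Colloq. Math.} 60/61 (1990).
\bibitem{CC} L. Carbone, F. Colombini, On convergence of functionals with unilateral constraints, \emph{J. Math. Pures Appl.} 59 (1980).
\bibitem{CM} D. Cioranescu, F. Murat, Un terme \'etrange venu d'ailleurs, \emph{Coll\`ege de France Seminar}, Vol. II, Pitman, 1982.
\bibitem{DL} G. Dal Maso, P. Longo, $\Gamma$-limits of obstacles, \emph{Ann. Mat. Pura Appl.} 128 (1981).
\bibitem{DM} G. Dal Maso, A. Malusa, Approximation of relaxed Dirichlet problems by boundary value problems in perforated domains, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 125 (1995); arXiv:funct-an/9303004.
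\bibitem{DSV} S. Dipierro, O. Savin, E. Valdinoci, All functions are locally $s$-harmonic up to a small error, \emph{J. Eur. Math. Soc.} 19 (2017).
\bibitem{GKL} N. Ghoussoub, Y.-H. Kim, T. Lim, Optimal Brownian stopping when the source and target are radially symmetric distributions, arXiv:1906.11635.
\bibitem{GKP} N. Ghoussoub, Y.-H. Kim, A. Z. Palmer, A solution to the Monge transport problem for Brownian martingales, \emph{Ann. Probab.} 49 (2021); arXiv:1903.00527.
\bibitem{GKP2} N. Ghoussoub, Y.-H. Kim, A. Z. Palmer, Optimal stopping of stochastic transport minimizing submartingale costs, arXiv:2003.06465.
\bibitem{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.
\bibitem{HK} D. Hobson, M. Klimmek, Robust price bounds for the forward starting straddle, \emph{Finance Stoch.} 19 (2015).
\bibitem{HN} D. Hobson, A. Neuberger, Robust bounds for forward start options, \emph{Math. Finance} 22 (2012).
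\bibitem{Na} J. Nash, The imbedding problem for Riemannian manifolds, \emph{Ann. of Math.} 63 (1956).
\bibitem{Ob} J. Ob{\l}\'oj, The Skorokhod embedding problem and its offspring, \emph{Probab. Surv.} 1 (2004).
\bibitem{PS} S. Port, C. Stone, \emph{Brownian Motion and Classical Potential Theory}, Academic Press, 1978.
\bibitem{Sc} D. Schaeffer, A stability theorem for the obstacle problem, \emph{Adv. Math.} 17 (1975).
\bibitem{SS} S. Serfaty, J. Serra, Quantitative stability of the free boundary in the obstacle problem, \emph{Anal. PDE} 11 (2018); arXiv:1708.01490.
\end{thebibliography}

\end{document}
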